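\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\A}{\mathbb{A}}\newcommand{\C}{\mathbb{C}}\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}\renewcommand{\H}{\mathbb{H}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\V}{\mathcal{V}}\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\fl}{\mathfrak{l}}\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}\newcommand{\disc}{\mathfrak{d}}\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\std}{std}\DeclareMathOperator{\re}{Re}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
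\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\numberwithin{equation}{section}

\title[The $\gamma$-factor and a Fourier multiplier]
{On the $\gamma$-Factor of Quaternionic Unitary Groups and a Fourier Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of Kakuhama's theorem on the analytic $\gamma$-factor of quaternionic
unitary groups. In Cayley coordinates the normalized intertwining operator is an explicit Fourier
multiplier on the Lie algebra, and we read off the local properties of the $\gamma$-factor from it.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Standard $L$-functions of classical groups are represented by the doubling integrals of
Piatetski-Shapiro and Rallis \cite{GPSR87}. Lapid and Rallis \cite{LR05} extracted a
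$\gamma$-factor from the local integrals and characterized it by ten properties. Yamana
\cite{Yam14} developed the analytic theory over quaternion algebras. Kakuhama \cite{Kak20} then
fixed the normalization and proved the ten properties and the characterization for quaternionic
unitary groups. We give a simpler proof of the whole of his theorem (Theorem \ref{main}).

The idea is as follows. The definition of the $\gamma$-factor of $G$ involves an invertible element
$A$ of the Lie algebra $\g$ and an elementary correction term $R(A)$. We let $A$ vary. The
degenerate Whittaker functionals then become the Fourier transform on $\g$, and the normalized
intertwining operator becomes the Fourier multiplier $R$. The Cayley transform carries this
multiplier to an operator $T$ on functions on $G$, which acts on $\pi$ by the $\gamma$-factor times
the central sign of $\pi$. Consequently:
\begin{itemize}
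\item the formal properties are symmetries of $R$;
\item multiplicativity comes from restricting $R$ to a parabolic subalgebra;
\item the factor of a compact real group comes from restricting $R$ to a Cartan subalgebra, where it
is a product of functions of one variable.
\end{itemize}

The proof in \cite{Kak20} obtains multiplicativity from the auxiliary intertwining map of
\cite{LR05} and its compatibility with zeta integrals, intertwining operators and Whittaker
functionals. It treats $\Sp(n)$ by induction on the highest weight, using the spectrum generating
operators of \cite{BOO96}, a branching rule, and a global computation for the trivial
representation. It quotes the linear case from \cite{Yam13} and the split archimedean case from
\cite{LR05}. We use none of these steps or results, and our proof of the nine local properties is
local. From the doubling method we quote only the facts (Z) and (W) of \S\ref{dzi}, which are needed
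to define the factor, and the classical global facts listed in \S\ref{glob}.

Several ingredients are borrowed. Rallis--Soudry \cite{RS05} and Brenner \cite{Bre08} used the Cayley
transform and sections supported in the open orbit to prove stability. Jiang--Luo--Zhang \cite{JLZ20}
realized the $\gamma$-factor of $p$-adic symplectic groups by a convolution operator; see
\cite{GZ26} for finite fields. Shahidi--Sokurski \cite{SS21} formulate multiplicativity as the
commutation of a Fourier operator with the constant term, referring to \cite{LR05} for the doubling
method. Neretin \cite{Ner04} computed the eigenvalues of the unnormalized operator on compact groups
from Weyl's formulas and determinant identities. The sections in \S\ref{lin} go back to
\cite{GPSR87}, the argument of \S\ref{glob} is the standard one, and the uniqueness argument is
Kakuhama's. What we have not found elsewhere is the use of the two restrictions of $R$.

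In \S\ref{qug} and \S\ref{dzi} we fix notation and construct $T$. We state the theorem in
\S\ref{sm} and prove it in \S\ref{prf}, leaving two calculations to \S\ref{calcu}. The second of
these only shows that the definition does not depend on $A$. This is known, and \cite{Kak20} takes it
from \cite{Igu86,Ike17,Yam17}. We include a proof so that no lemma of \cite{Kak20} is assumed.

\section{Quaternionic unitary groups}\label{qug}

\subsection{Spaces and groups}
Let $F$ be a local field of characteristic zero and $D$ a quaternion algebra over $F$, possibly
split, with main involution $*$. Let $\V=(V,h)$, where $V$ is a free right $D$-module of rank $n$ and
$h$ is either zero or a non-degenerate $\epsilon$-hermitian form. Put $E=\End_D(V)$, with reduced
norm $N$ and reduced trace $\Tr$. Let $G=\Isom(\V)$, let $\g\subset E$ be its Lie algebra, and put
$\g^\times=\g\cap E^\times$.

We also allow $D=F$, with $h$ zero, symplectic or symmetric. In that case we put $\dim V=2n$, and we
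require $n\in\Z$ unless $h=0$. There are three cases:
\[
\begin{array}{l|l|c|c}
\text{case}&h&\rho&m\\\hline
\text{linear}&0&n&4n\\
\text{symplectic}&\text{hermitian (symplectic if }D=F)&n+\hf&2n+1\\
\text{orthogonal}&\text{skew-hermitian (symmetric if }D=F)&n-\hf&2n
\end{array}
\]
Morita equivalence $\V\mapsto\V^\natural$, $\pi\mapsto\pi^\natural$ identifies the case
$D=\mathrm M_2(F)$ with the case $D=F$, $n\in\Z$. It does not change $E$, $G$, $\g$, $N$ or $\Tr$.

Suppose $h\ne0$, with Gram matrix $H$. In $F^\times/F^{\times2}$ put $\disc(\V)=(-1)^nN(H)$, and
$\disc(A)=(-1)^nN(A)$ for $A\in\g^\times$. In the orthogonal case $HA$ is hermitian (alternating if
$D=F$), so $N(HA)$ is a square and $\disc(A)=\disc(\V)$. Let $\chi_\disc=(\,\cdot\,,\disc)_F$ be the
Hilbert symbol.

Let $G^+$ be the group of $F$-points of the identity component of $G$. It is the kernel of $N$ in the
orthogonal case, and is $G$ otherwise. For a totally isotropic $W\subset V$ put $\W_0=(W,0)$ and
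$\W_1=(W^\perp/W,h)$. The stabilizer $P(W)$ has Levi subgroup $\GL(W)\times\Isom(\W_1)$.

For a character $\chi$ of $F^\times$ write $|\chi|=|\cdot|^{\re\chi}$, $\chi_t=\chi|\cdot|^t$ and
$\chi^{-1}_t=\chi^{-1}|\cdot|^t$. Fix a non-trivial additive character $\psi$ of $F$, and put
$\widehat\Phi(A)=\int_\g\Phi(X)\psi(\Tr XA)\,dX$ with the self-dual measure.

\subsection{The Cayley transform}
For $X\in\g$ put $j(X)=N(1-X^2)$ in the linear case, and $j(X)=N(1+X)=N(1-X)$ otherwise. The map
\[
\kappa(X)=(1+X)(1-X)^{-1}
\]
identifies $\{j\neq0\}$ with the dense open subset $\Omega=\{g\in G\mid N(1+g)\neq0\}$ of $G^+$.
Define $\tau_X\in\End_F(\g)$ by $\tau_X(Y)=(1+X)Y(1-X)$. Direct computation gives
\begin{equation}\label{cay}
\kappa(X)^{-1}d\kappa_X=2\tau_X^{-1},\quad \Ad\kappa(X)=\tau_X\tau_{-X}^{-1},\quad
{}^t\tau_X=\tau_{-X},\quad |\det\tau_X|=|j(X)|^{2\rho},
\end{equation}
where the transpose is taken for the trace form. For a function $\phi$ on $G^+$ put
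\[
\phi^\chi(X)=\chi_\rho(j(X))^{-1}\phi(\kappa(X)).
\]

\section{Doubling zeta integrals and Whittaker normalization}\label{dzi}

\subsection{Zeta integrals and intertwining operators}
Let $G^\Box=\Isom(V\times V,h\oplus-h)\supset G\times G$. Identify $\{(v,v)\}$ and $\{(v,-v)\}$ with
$V$ by the first projection. Then $G^\Box\subset\GL_2(E)$, and for $g\in G$, $X\in\g$ it contains
\[
(g,1)=\frac12\mat{g+1}{g-1}{g-1}{g+1},\quad w=(1,-1)=\mat0110,\quad
u(X)=\mat1X01,\quad \bar u(X)=\mat10X1 .
\]
Let $P$ be the upper triangular subgroup. For $p\in P$ with diagonal $(a,d)$, put
$\Delta(p)=N(a)/N(d)$ in the linear case and $\Delta(p)=N(a)$ otherwise. Let $I(\chi)$ be the space of
smooth functions on $G^\Box$ with $f(px)=\chi_\rho(\Delta(p))f(x)$. Since
$(\kappa(X),1)=p\,\bar u(X)$, where $p\in P$ has diagonal $(1+X,(1-X)^{-1})$, we have
\begin{equation}\label{two}
f\circ\bar u=\phi^\chi\qquad\text{if } f\in I(\chi)\text{ and }\phi(g)=f((g,1)).
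\end{equation}

From now on $\chi=\omega_s$, with $\omega$ fixed and $s\in\C$. For a matrix coefficient $\xi$ of an
irreducible admissible representation $\pi$ of $G$, and for $A\in\g^\times$, put
\[
Z(f,\xi)=\int_Gf((g,1))\xi(g)\,dg,\qquad Mf(x)=\int_\g f(wu(X)x)\,dX,\qquad
l_A(f)=\widehat{f\circ\bar u}(A).
\]
These integrals converge absolutely for $\re\chi\gg0$, and $M:I(\chi)\to I(\chi^{-1})$ continues
meromorphically. Fix a maximal compact subgroup $K$ with $G^\Box=PK$. A section is \emph{standard} if
its restriction to $K$ is $K$-finite and independent of $s$. The definition of the $\gamma$-factor
rests on two facts.
\begin{itemize}
\item[(Z)] For standard $f$, the integral $Z(f,\xi)$ continues meromorphically, and
$Z(Mf,\xi)=\Gamma(\pi,\chi)Z(f,\xi)$ with $\Gamma$ meromorphic and independent of $f$ and $\xi$
(\cite[Theorem 3]{LR05}, \cite[Theorem 4.1]{Yam14}).
\item[(W)] The functional $l_A$ continues holomorphically, and $l_A\circ M=c(\chi,A,\psi)\,l_A$ with
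$c$ meromorphic and non-zero (\cite{Kar79,Wal88}).
\end{itemize}
For archimedean $F$, the continued $M$ and $l_A$ are continuous on smooth sections \cite{Wal88,Wal92}.

\subsection{The normalization factor}
For $A\in\g^\times$ put
\[
R(\chi,A,\psi)=\begin{cases}
\chi(N(-A^2/4))^{-1}&\text{(linear)},\\
\chi(N(A))^{-1}\gamma(\hf,\chi\chi_{\disc(A)},\psi)\,\epsilon(\hf,\chi_{\disc(A)},\psi)^{-1}
&\text{(symplectic)},\\
\chi(N(A))^{-1}\epsilon(\hf,\chi_{\disc(\V)},\psi)&\text{(orthogonal)}.
\end{cases}
\]
For $n\in\Z$ this is the correction term of \cite[\S4.2, \S5.2]{Kak20}. The quotient $c/R$ is
independent of $A$ (Proposition \ref{indep}). Put $M^\circ=Rc^{-1}M$ and
$\lambda(\pi,\chi)=Rc^{-1}\Gamma(\pi,\chi)$. Then
\begin{equation}\label{norm}
l_A\circ M^\circ=R(\chi,A,\psi)\,l_A\ \text{ for all }A\in\g^\times,\qquad
Z(M^\circ f,\xi)=\lambda(\pi,\chi)Z(f,\xi).
\end{equation}
For $n=0$ we understand $M=c=\Gamma=N(A)=1$.

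\subsection{The multiplier}
For $\phi\in C_c^\infty(G^+)$, let $f_\phi^\chi\in I(\chi)$ be the section supported in the open set
$P(G^+\times1)$ with $f^\chi_\phi((g,1))=\phi(g)$. Put
\[
T\phi(g)=(M^\circ f^\chi_\phi)((g,1)),\qquad \pi(\phi)=\int\phi(g)\pi(g)\,dg .
\]
Archimedean representations are realized on Hilbert spaces. Whenever $T$ appears, $\re\chi$ is
sufficiently negative and $s$ avoids a discrete set. This suffices for proving identities between
meromorphic functions.

\begin{prop}\label{key}
\begin{itemize}
\item[(a)] $T\phi$ is supported in $G^+$, and $T$ commutes with left and right translations by $G^+$.
The functions $T\phi$ and $(T\phi)^{\chi^{-1}}$ are continuous on $G^+$ and on $\g$, and they decay
faster than any prescribed power of the norm if $\re\chi\ll0$.
\item[(b)] $\pi(T\phi)=\lambda(\pi,\chi)\,\pi(\phi)$.
\item[(c)] If $\phi\in C_c^\infty(\Omega)$, then
$\widehat{(T\phi)^{\chi^{-1}}}(A)=R(\chi,A,\psi)\,\widehat{\phi^\chi}(A)$ for $A\in\g^\times$.
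\end{itemize}
\end{prop}

\begin{proof}
(a) If $h\neq0$, the reduced norm of $\GL_2(E)$ is trivial on $P$ and on $w$. Hence $M$ preserves the
sections supported in its kernel. Equivariance holds because $(g,g)\in P$ and $\Delta((g,g))=1$ for
$g\in G^+$. For the decay, use \eqref{two} and bound a section of $I(\chi^{-1})$ by a multiple of the
positive spherical section. At $x$, the latter is a large power of $|N(x)|/\|x\|_P^2$, where
$\|x\|_P$ is the norm of the Pl\"ucker vector of the lower block row of $x$. This row is
$\hf(g-1,g+1)$ or $(X,1)$.

(b) For non-archimedean $F$, the family $f_\phi^\chi$ is a finite combination of standard sections
with entire coefficients, so \eqref{norm} applies. Let $F$ be archimedean. For $x\in G^\Box$ with
lower row $(x_1,x_2)$ put
\[
\nu(x)=|N(x_2-x_1)N(x_2+x_1)/N(x)|^2 .
\]
This function is smooth, $K$-finite, and equal to $1$ on $G\times1$. Multiplication by $\nu$ maps
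$I(\chi_e)$ to $I(\chi)$, where $e=2$ in the linear case and $e=4$ otherwise. So for standard
$f\in I(\chi_{ek})$,
\[
Z(M^\circ(\nu^kf),\xi)=\lambda(\pi,\chi)Z(f,\xi).
\]
Fix $\re\chi\ll0$ and then $k\gg0$. Both sides now converge absolutely and are continuous in $f$, so
the identity holds for all smooth $f$. Take $f=f_\phi^{\chi_{ek}}$, for which $\nu^kf=f_\phi^\chi$.

(c) Here $\phi^\chi\in C_c^\infty(\g)$, so $l_A(f_\phi^\chi)=\widehat{\phi^\chi}(A)$ for all $s$ by
\eqref{two} and continuation. The integral $l_A(M^\circ f^\chi_\phi)$ converges absolutely. Apply
\eqref{norm}.
\end{proof}

By (b), $\lambda(\pi,\chi)$ is determined by any irreducible constituent of $\pi|_{G^+}$. We
therefore use $\lambda$, and the $\gamma$-factor below, for irreducible representations of $G^+$ too.

\section{Statement of the main theorem}\label{sm}

\begin{df}[{\cite[Definition 5.1]{Kak20}}]
With $c_\pi$ the central character of $\pi$, put
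\[
\gamma^\V(s+\hf,\pi\times\omega,\psi)=c_\pi(-1)\,\lambda(\pi,\omega_s).
\]
\end{df}

For $D=F$ this is the Lapid--Rallis factor $\gamma^{LR}$, with the corrected normalization of
\cite[\S5.2]{Kak20}. Let $L^{LR}$ and $\epsilon^{LR}$ be the factors attached to it in
\cite[\S10]{LR05}. Let $\gamma^{GJ}$ be the Godement--Jacquet factor, and $\std$ the standard
$m$-dimensional representation of the $L$-group.

\begin{thm}[Kakuhama]\label{main}
Let $D$ be a quaternion algebra. The following properties hold.
\begin{enumerate}
\item\label{ut} (unramified twisting)
$\gamma^\V(s,\pi\times\omega_{s_0},\psi)=\gamma^\V(s+s_0,\pi\times\omega,\psi)$.
\item\label{ml} (multiplicativity) If $\pi$ is a constituent of
$\Ind_{P(W)}^G(\sigma_0\otimes\sigma_1)$ with $\sigma_0,\sigma_1$ irreducible, then
\[
\gamma^\V(s,\pi\times\omega,\psi)=\gamma^{\W_0}(s,\sigma_0\times\omega,\psi)\,
\gamma^{\W_1}(s,\sigma_1\times\omega,\psi).
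\]
\item\label{sp} (split factor) If $D$ is split, then
$\gamma^\V(s,\pi\times\omega,\psi)=\gamma^{LR}(s,\pi^\natural\times\omega,\psi)$.
\item\label{fe} (functional equation)
$\gamma^\V(s,\pi\times\omega,\psi)\,\gamma^\V(1-s,\tilde\pi\times\omega^{-1},\psi^{-1})=1$.
\item\label{sd} (self duality)
$\gamma^\V(s,\tilde\pi\times\omega,\psi)=\gamma^\V(s,\pi\times\omega,\psi)$.
\item\label{ps} (dependence on $\psi$) Replacing $\psi$ by $\psi_a(x)=\psi(ax)$ multiplies
$\gamma^\V(s,\pi\times\omega,\psi)$ by $\omega_{s-1/2}(a)^m$, and in the orthogonal case also by
$\chi_{\disc(\V)}(a)$.
\item\label{mi} (minimal cases) The equality in \eqref{ar} holds if $F=\R$, $h\ne0$, $n\le1$, and
$\pi,\omega$ are trivial. For $n=0$ its right side means $\gamma(s,\omega,\psi)$ in the symplectic
case and $1$ in the orthogonal case.
\item\label{gl} ($\GL_n$-factor) If $h=0$, then
$\gamma^\V(s,\pi\times\omega,\psi)=\gamma^{GJ}(s,\pi\otimes\omega,\psi)\,
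\gamma^{GJ}(s,\tilde\pi\otimes\omega,\psi)$.
\item\label{ar} (archimedean Langlands compatibility) If $F$ is archimedean and $\pi$ has parameter
$\phi_\pi$, then
$\gamma^\V(s,\pi\times\omega,\psi)=\gamma(s,(\std\circ\phi_\pi)\otimes\omega,\psi)$.
\item\label{gf} (global functional equation) Let $\V$ be defined over a quaternion algebra $\D$ over a
number field $\F$. Let $\pi$ be an irreducible cuspidal automorphic representation of $G(\A)$, $\omega$
a Hecke character, and $\psi$ a non-trivial character of $\A/\F$. If $S$ is a finite set of places
containing those where $\D$ is not split, then
\[
L^{LR}_S(s,\pi\times\omega)=\prod_{v\in S}\gamma^\V_v(s,\pi_v\times\omega_v,\psi_v)\cdot
\epsilon_S^{LR}(s,\pi\times\omega,\psi)\,L_S^{LR}(1-s,\tilde\pi\times\omega^{-1}).
\]
The subscript $S$ denotes the product over $v\notin S$ of the factors of $\pi_v^\natural$.
\end{enumerate}
The properties \eqref{ut}, \eqref{ml}, \eqref{sp}, \eqref{ps}, \eqref{mi}, \eqref{gl} and \eqref{gf}
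determine the family $\gamma^\V$.
\end{thm}

\section{Proof of the main theorem}\label{prf}

We first deduce uniqueness from the ten properties. From \S\ref{fp} on, $D=F$ is allowed.

\subsection{Uniqueness}
We follow \cite[\S6.1]{Kak20}. Let $\gamma'$ be a second family, and put
$\theta(\pi,\omega)=\gamma'/\gamma^\V$. It is independent of $\psi$ by \eqref{ps}. It equals $1$ if
$D$ is split or $h=0$, by \eqref{sp} and \eqref{gl}. In the situation of \eqref{ml} we thus have
$\theta(\pi,\omega)=\theta(\sigma_1,\omega)$.

Let $\D$ be non-split at exactly two places $v_1,v_2$. By weak approximation of Gram matrices, there
is an $\epsilon$-hermitian space of rank $n$ over $\D$ with prescribed localizations at $v_1$ and
$v_2$. Poincar\'e series \cite[Appendice 1]{Hen84} give a cuspidal $\Pi$ with prescribed components at
one or both places, provided that these have compactly supported coefficients. For any Hecke
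character $\omega$, property \eqref{gf} gives
\begin{equation}\label{prod}
\theta(\Pi_{v_1},\omega_{v_1})\,\theta(\Pi_{v_2},\omega_{v_2})=1 .
\end{equation}

First let $D=\H$ and $n\le1$, so that $G$ is compact. Take the two real places of
$\mathbb Q(\sqrt2)$, with $\Pi_{v_1}=\pi$ and $\Pi_{v_2}$ trivial. Then \eqref{mi} and \eqref{prod}
give $\theta(\pi,1)=1$. By the subquotient theorem, $\theta(\pi,1)=1$ for every space over $\H$ of
Witt index $\lfloor n/2\rfloor$.

Now let $D$ be any division algebra. By \eqref{ut} and \eqref{ml} we may assume that $\omega$ has
finite order and that $\pi$ has compactly supported coefficients. Choose $\F$ with $\F_{v_1}=F$ and
$\F_{v_2}=\R$. By Grunwald--Wang there is a Hecke character with components $\omega$ and $1$ at these
places. Take Witt index $\lfloor n/2\rfloor$ at $v_2$, and $\Pi_{v_1}=\pi$. Then \eqref{prod} gives
$\theta(\pi,\omega)=1$.

\subsection{Formal properties and the split case}\label{fp}
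The construction depends on $(s,\omega)$ only through $\chi$, and is unchanged by Morita equivalence.
This proves \eqref{ut} and \eqref{sp}.

Since $c(\chi,A,\psi_a)=c(\chi,aA,\psi)$ for a fixed measure, passing to $\psi_a$ multiplies $M^\circ$
by $R(\chi,A,\psi_a)/R(\chi,aA,\psi)$. This is the factor in \eqref{ps} at $s+\hf$.

We have $\kappa(-X)=\kappa(X)^{-1}$, and $j$ and $R$ are even. By Proposition \ref{key}(c), $T$
commutes with $g\mapsto g^{-1}$ on $C_c^\infty(\Omega)$. Now (b) gives \eqref{sd}.

Let $B=M^\circ(\chi^{-1},\psi^{-1})M^\circ(\chi,\psi)$. Tate's functional equation gives
$R(\chi^{-1},-A,\psi^{-1})R(\chi,A,\psi)=1$, so $l_A\circ B=l_A$ for all $A$. For $\re\chi\gg0$, the
injectivity of the Fourier transform gives $Bf(1)=f(1)$ for all $f$. Hence $B=1$. Applying
\eqref{norm} twice and using \eqref{sd}, we get \eqref{fe}.

\subsection{Multiplicativity}
Write $Q=P(W)\cap G^+=LU$, with $L=\GL(W)\times\Isom(\W_1)^+$ and
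$\g=\bar\fu\oplus\fl\oplus\fu$. Put
\[
\phi_Q(l)=\delta_Q(l)^{1/2}\int_U\phi(lu)\,du .
\]
On $L$, define $T_L$ and $\phi\mapsto\phi^\chi$ by applying the operations for $\W_0$ and $\W_1$ in
the two variables. Proposition \ref{key} applies to $T_L$, one variable at a time.

\begin{prop}\label{desc}
For $\phi\in C_c^\infty(G^+)$ we have $(T\phi)_Q=T_L(\phi_Q)$.
\end{prop}

\begin{proof}
We have $G^+=Q\Omega$. Indeed, the Zariski closure of $QgQ$ contains $1$, so $QgQ$ meets $\Omega$.
Since $\Omega$ is stable under conjugation, $Qg$ meets it too. Both sides of the proposition transform
in the same way under left translation by $Q$. By a partition of unity we may therefore assume
$\phi\in C_c^\infty(\Omega)$.

Let $X=(X_0,X_1)\in\fl$ and $Y\in\fu$. Then $j(X+Y)=j(X_0)j(X_1)$. Let $J_{\mathfrak h}$ be the modulus
of $\tau_X$ on a stable subspace $\mathfrak h$. By \eqref{cay}, the bijection
$Y\mapsto\kappa(X)^{-1}\kappa(X+Y)$ from $\fu$ to $U$ gives $du=J_\fu^{-1}dY$, and
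$\delta_Q(\kappa(X))=J_\fu/J_{\bar\fu}$. So $\delta_Q^{1/2}du=(J_\fl/J_\g)^{1/2}dY$. By the last
formula in \eqref{cay}, this means
\begin{equation}\label{ct}
(\phi_Q)^\chi(X)=\int_\fu\phi^\chi(X+Y)\,dY .
\end{equation}
The same holds with $T\phi$ and $\chi^{-1}$ in place of $\phi$ and $\chi$.

Let $\Phi$ be $\phi^\chi$ or $(T\phi)^{\chi^{-1}}$. By Proposition \ref{key}, both $\Phi$ and
$\widehat\Phi$ are continuous and decay to high order. The annihilator of $\fl\oplus\fu$ is $\fu$, so
Fourier inversion gives
\begin{equation}\label{slice}
\int_\fl\int_\fu\Phi(X+Y)\psi(\Tr XA)\,dY\,dX=\int_\fu\widehat\Phi(A+B)\,dB\qquad(A\in\fl).
\end{equation}
Now $N(A+B)=N(A)$, so $R$ is constant on $A+\fu$. Hence the Fourier transform of
$((T\phi)_Q)^{\chi^{-1}}$ on $\fl$ is $R|_\fl$ times that of $(\phi_Q)^\chi$.

It remains to see that $R|_\fl$ is the multiplier of $T_L$. This is clear in the linear case.
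Otherwise
\[
\Tr XA=\Tr(X_0\cdot2A_0)+\Tr X_1A_1,\qquad N(A)=N(-A_0^2)N(A_1),\qquad \disc(A)=\disc(A_1),
\]
so that $R^\V(A)=R^{\W_0}(2A_0)R^{\W_1}(A_1)$, as required.
\end{proof}

Let $\sigma=\sigma_0\otimes\sigma_1$ be an irreducible representation of $L$, and put
$\Pi=\Ind_Q^{G^+}\sigma$. If $G^+=QK'$ with $K'$ a compact subgroup, then
\[
(\Pi(\phi)v)(x)=\int_{K'}\sigma\bigl(\phi(x^{-1}\cdot k)_Q\bigr)v(k)\,dk .
\]
Propositions \ref{key} and \ref{desc} give
$\Pi(T\phi)=\lambda(\sigma_0,\chi)\lambda(\sigma_1,\chi)\Pi(\phi)$. This identity passes to every
constituent $\pi$, and $c_\pi(-1)=c_{\sigma_0}(-1)c_{\sigma_1}(-1)$. This proves \eqref{ml} for $G^+$.
The statement for $G$ follows by restriction to $G^+$.

\subsection{The linear case}\label{lin}
For $\phi_1\in C_c^\infty(G)$ and $\re\chi\ll0$, the functional equation of
\cite[Theorems 3.3, 8.7]{GJ72} reads
\begin{equation}\label{GJ}
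\int_G\widehat\phi_1(Z)\chi^{-1}_\rho(NZ)\pi(Z^{-1})\,d^\times Z
=\pm\gamma^{GJ}(\hf,\pi\otimes\chi,\psi)\int_G\phi_1(Z)\chi_\rho(NZ)\pi(Z)\,d^\times Z .
\end{equation}
The sign depends only on $E$. For archimedean $F$ this is stated in \cite{GJ72} for polynomials times
a Gaussian. It extends to $C_c^\infty(G)$ as in Proposition \ref{key}(b), with $|N|^2$ in place of
$\nu$.

Take $\phi_1,\phi_2\in C_c^\infty(G)$ supported near $1$, and put
\begin{align*}
\phi(g)&=\int_G\phi_1(Yg)\phi_2(Y)\chi_\rho(N(Y^2g))\,d^\times Y,\\
\phi'(g)&=\int_G\widehat\phi_1(g^{-1}Y)\widehat\phi_2(-Y)\chi^{-1}_\rho(N(-Y^2g^{-1}))\,d^\times Y .
\end{align*}
Then $\phi\in C_c^\infty(\Omega)$, and we can arrange $\pi(\phi)\ne0$. The substitutions $Z=Yg$ and
$Z=g^{-1}Y$ split $\pi(\phi)$ and $\pi(\phi')$ into products of two integrals. By \eqref{GJ} for $\pi$
and $\tilde\pi$,
\[
\pi(\phi')=c_\pi(-1)\gamma^{GJ}(\hf,\pi\otimes\chi,\psi)\gamma^{GJ}(\hf,\tilde\pi\otimes\chi,\psi)\,
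\pi(\phi).
\]
So \eqref{gl} follows once we know that $\phi'=T\phi$. Put
\[
\Lambda(Y,B)=\int_E\phi_1(Y+Z)\phi_2(Y-Z)\psi(\Tr ZB)\,dZ .
\]
By Fourier inversion, the same integral with integrand
$\widehat\phi_1(Y-Z)\widehat\phi_2(-Y-Z)\psi(\Tr ZB)$ equals $\Lambda(B/2,2Y)$. In $\phi^\chi(X)$
replace $Y$ by $Y(1-X)$ and put $Z=YX$. In $\phi'^{\chi^{-1}}(X)$ replace $Y$ by $(1+X)Y$ and put
$Z=XY$. We obtain the absolutely convergent integrals
\begin{align*}
\widehat{\phi^\chi}(A)&=\int_G\Lambda(Y,AY^{-1})\chi(NY)^2\,d^\times Y,\\
\widehat{\phi'^{\chi^{-1}}}(A)&=\int_G\Lambda(Y^{-1}A/2,2Y)\chi(N(-Y^2))^{-1}\,d^\times Y .
\end{align*}
The substitution $Y\mapsto AY^{-1}/2$ turns the second into $R(\chi,A,\psi)$ times the first. By
Proposition \ref{key}(c), $\phi'=T\phi$ almost everywhere.

\subsection{The global functional equation}\label{glob}
By construction, $\gamma^{LR}=\epsilon^{LR}L^{LR}(1-s,\tilde\pi\times\omega^{-1})/
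L^{LR}(s,\pi\times\omega)$. So by \eqref{sp} we may enlarge $S$. Fix $A\in\g^\times(\F)$, and let $S$
contain the archimedean and dyadic places and all places where $A$ or another datum is ramified.
Outside $S$, \eqref{ml} and \eqref{gl} show that $\epsilon^{LR}=1$ and that $L^{LR}$ is the Satake
factor, which is the same for $\pi_v$ and $\tilde\pi_v$. If $h=0$, then \eqref{gf} follows from
\eqref{gl} and the global functional equation \cite[Theorem 13.8]{GJ72}. If $G^+$ is trivial or a
split torus, it follows from Tate's.

In the remaining cases let $\mathcal E(f)$ be the Eisenstein series of $f=\otimes f_v$. We use three
classical facts.
\begin{itemize}
\item $\mathcal E(f)$ continues meromorphically, and $\mathcal E(f)=\mathcal E(Mf)$ \cite{Lan76}.
\item For $\re\chi\gg0$, the integral of $\mathcal E(f)(g_1,g_2)\,\omega(Ng_2)$ against factorizable
cusp forms in $\pi\otimes\tilde\pi$ is $\prod_vZ(f_v,\xi_v)$ \cite{GPSR87,Yam14}. The Fourier
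coefficient of $\mathcal E(f)\circ\bar u$ at $A$ unfolds to $\prod_vl_A(f_v)$.
\item For $v\notin S$ and normalized spherical data,
$Z(f_v,\xi_v)=L(\hf,\pi_v\times\chi_v)/b_v$ \cite{GPSR87,LR05} and $l_A(f_v)=a_v(\chi)/b_v$
\cite{Shi97,Shi99}. In the orthogonal case $a_v=1$ and $b_v=\prod_{i=1}^nL(2i-1,\chi_v^2)$. In the
symplectic case $a_v=L(\hf,\chi_v\chi_{\disc(A)})$, and $b_v$ has the further factor
$L(n+\hf,\chi_v)$.
\end{itemize}
The quotient of the two integrals is the same for $f$ and $Mf$, and is unchanged when a section is
multiplied by a scalar. By \eqref{norm},
\[
\frac{L_S(\hf,\pi\times\chi)}{a_S(\chi)}=\frac{L_S(\hf,\pi\times\chi^{-1})}{a_S(\chi^{-1})}
\prod_{v\in S}\frac{\lambda(\pi_v,\chi_v)}{R(\chi_v,A,\psi_v)} .
\]
We have $\prod_{v\in S}R(\chi_v,A,\psi_v)=a_S(\chi)/a_S(\chi^{-1})$. This follows from Tate's
functional equation, because $\chi(NA)=1$ and quadratic Hecke characters have root number $1$. Also
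$\prod_{v\in S}c_{\pi_v}(-1)=1$. This proves \eqref{gf}.

\subsection{Relation with the local Langlands correspondence}\label{llc}
We prove \eqref{ar}, which contains \eqref{mi}. We work with $G^+$. By the Langlands classification
\cite{Lan89}, $\pi$ is a constituent of a representation induced from an essentially square
integrable one, whose parameter gives $\phi_\pi$. By \eqref{ml} we may treat the factors of the Levi
subgroup separately. The linear factors are $F^\times$, $\GL_2(\R)$ and $\H^\times$. Their
Godement--Jacquet factors are the Artin factors (Tate, and \cite[\S\S12--14]{JL70}), so \eqref{gl}
applies. The case $n=0$ holds by definition.

So let $F=\R$ and $h\neq0$, and let $\pi$ be a discrete series representation. Its Harish-Chandra
parameter for the compact torus $\mathrm U(1)^n$ is some $\ell\in\Z^n$. By \eqref{ut} and \eqref{ps},
which Artin factors also satisfy, we may assume $\omega^2=1$ and $\psi(x)=e^{2\pi ix}$.

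For integers $a\ge b$ let $D_{a,b}=\Ind_{\C^\times}^{W_\R}z^a\bar z^b$. With
$\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, the explicit formulas for Artin factors give
\begin{equation}\label{artin}
\begin{gathered}
\gamma(s,x^a\omega,\psi)=(2\pi i)^a\frac{\Gamma(s)}{\Gamma(s+a)}\gamma(s,\omega,\psi),\\
\gamma(s,D_{a,b}\otimes\omega,\psi)=i^{a-b+1}\frac{\Gamma_\C(1-s-b)}{\Gamma_\C(s+a)}
=\gamma(s,x^a\omega,\psi)\,\gamma(s,x^b\omega\sgn,\psi).
\end{gathered}
\end{equation}
The representation $\std\circ\phi_\pi$ is $\bigoplus_kD_{|\ell_k|,-|\ell_k|}$, plus $\sgn^n$ in the
symplectic case. The half sum of positive roots is $\varrho=(n,\dots,1)$ in the symplectic case and
$(n-1,\dots,0)$ in the orthogonal case.

If $G$ is compact, \eqref{ar} is Proposition \ref{cpt} below. We reduce to this case in two steps.
(Li's recent theorem \cite{Li26} on the inductivity of Artin factors would also give the reduction.
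We do not need it.)

\emph{Step 1.} Let $\pi_0$ be the irreducible algebraic representation with infinitesimal character
$\ell$. We claim that $\pi$ and $\pi_0$ have the same factor $\gamma^\V$. Expand the character of
$\pi_0$ in standard characters \cite{Kna86}. Each term is a discrete series or is induced from an
irreducible representation of a proper Levi subgroup. By \eqref{ml}, all constituents of one term have
the same factor. By the linear independence of characters, we may delete the terms whose factor
differs from that of $\pi_0$.

Now restrict to the regular elements $z$ of $\mathrm U(1)^n$, where the induced characters vanish, and
multiply by the Weyl denominator. The monomial $z^\ell$ occurs for $\pi_0$ by Weyl's formula. By
Harish-Chandra's formula it occurs for no discrete series other than $\pi$. So $\pi$ was not deleted.

\emph{Step 2.} By highest weight theory, $\pi_0$ is a constituent of a representation induced from
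$\sigma_1\otimes\dots\otimes\sigma_r\otimes\sigma'$ on a minimal Levi subgroup
$(D^\times)^r\times G'$, with $G'$ compact. Here we take $D=\R$ or $\H$. If $D=\R$, then
$\sigma_k=x^{a_k}\sgn^{\varrho_k}$ with $a_k\in\Z$. By \eqref{ml} and the linear and compact cases, the
factor of $\pi_0$ is the Artin factor of $\phi'\otimes\omega$, where
\[
\phi'=\bigoplus_k(\phi_{\sigma_k}\oplus\phi_{\sigma_k}^\vee)\oplus(\std\circ\phi_{\sigma'}).
\]

Both $\phi'$ and $\std\circ\phi_\pi$ are sums of representations $x^a$, $x^a\sgn$ and $D_{a,b}$. They
have the same multiset of exponents, since this is determined by the infinitesimal character. Let $t$
be the number of summands $x^a$ minus the number of summands $x^a\sgn$. By \eqref{artin}, the Artin
factor depends only on the exponents and on $t$. For $\std\circ\phi_\pi$ we have $t=(-1)^n$ in the
symplectic case and $t=0$ in the orthogonal case. For $\phi'$ we find the same values:
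\begin{itemize}
\item if $D=\H$, the $\phi_{\sigma_k}$ are irreducible of dimension two, and $G'$ has rank $n-2r$;
\item for $\Sp_{2n}(\R)$, $t=1+2\sum_k(-1)^{\varrho_k}=(-1)^n$;
\item for $\SO(p,q)$, the integers $p$ and $q$ are even, so $r$ is even and
$t=2\sum_{k\le r}(-1)^{\varrho_k}=0$.
\end{itemize}
This proves \eqref{ar}.

\section{Calculations}\label{calcu}

\subsection{Compact groups}
We keep the notation of \S\ref{llc}.

\begin{prop}\label{cpt}
Property \eqref{ar} holds if $G$ is compact.
\end{prop}

\begin{proof}
The group $G^+$ is $\Sp(n)$, $\SO(2n)$, or $\mathrm U(1)\subset\H^\times$. Let $\Theta$ be the
character of $\pi$. Proposition \ref{key}(b), property \eqref{sd} and the Peter--Weyl theorem give
$T\Theta=\lambda(\pi,\chi)\Theta$. Hence by \eqref{norm},
\begin{equation}\label{eig}
R(\chi,A,\psi)\,l_A(f_\Theta^\chi)=\lambda(\pi,\chi)\,l_A(f_\Theta^{\chi^{-1}}).
\end{equation}

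Let $\ft$ be the Lie algebra of $\mathrm U(1)^n$, and $\varpi$ the product of the positive roots. For an
invariant integrable function $\Phi$ on $\g$, Harish-Chandra's formula \cite[Theorem 2]{HC57} and
Weyl's integration formula give
\[
\varpi(A)\widehat\Phi(A)=C\int_\ft\varpi(X)\Phi(X)\psi(\Tr XA)\,dX\qquad(A\in\ft),
\]
with a constant $C\ne0$. Let $X,A\in\ft$ have eigenvalues $\pm ix_k$ and $\pm ia_k$. Then
\[
\Tr XA=-2\sum x_ka_k,\qquad N(A)=\prod a_k^2,\qquad j(X)=\prod(1+x_k^2),
\]
and $\kappa(X)$ has coordinates $z_k=(1+ix_k)/(1-ix_k)$. We have $z_k+z_k^{-1}=4/(1+x_k^2)-2$ and
$z_k-z_k^{-1}=4ix_k/(1+x_k^2)$. So the Weyl denominator at $\kappa(X)$ is a constant times
$\varpi(X)j(X)^{1/2-\rho}$. Take $\Phi=\Theta^\chi$ and use Weyl's character formula. With a constant
$C'$, and $\sigma$ running over the Weyl group, we get
\begin{gather*}
\varpi(A)\,l_A(f_\Theta^\chi)=C'\sum_\sigma\sgn(\sigma)\prod_kw_{(\sigma\ell)_k}(s,a_k),\\
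w_l(s,a)=\int_\R\Bigl(\frac{1+ix}{1-ix}\Bigr)^l(1+x^2)^{-s-1/2}e^{-4\pi iax}\,dx .
\end{gather*}
For $a>0$ this integral is classical \cite[3.384.9]{GR07}:
\[
w_l(s,a)=w_{-l}(s,-a)=(2\pi)^{-l}a^{s-1/2}\,W_{l,s}(8\pi a)/\Gamma_\C(s+\hf+l).
\]
Whittaker's function $W_{l,s}$ is even in $s$. Therefore
\[
|a|^{-2s}w_l(s,a)=\beta_l(s)\,w_l(-s,a),\qquad
\beta_l(s)=\frac{\Gamma_\C(\hf-s+l)}{\Gamma_\C(\hf+s+l)} .
\]
This holds for all $a\neq0$, since $\beta_l=\beta_{-l}$ by the reflection formula. Choose a regular
$A\in\ft\cap\g^\times$ for which $l_A(f_\Theta^\chi)$ is not identically zero. Then \eqref{eig} gives
\[
\lambda(\pi,\chi)=N(A)^sR(\chi,A,\psi)\prod_k\beta_{\ell_k}(s).
\]

Put $\varepsilon=\epsilon(\hf,\sgn^n,\psi)=i^{n^2}$. Since $N(A)>0$, the factor
$N(A)^sR(\chi,A,\psi)$ equals $\varepsilon^{-1}\gamma(\hf,\chi\sgn^n,\psi)$ in the symplectic case and
$\varepsilon$ in the orthogonal case. On the other hand, $c_\pi(-1)=(-1)^{\sum(\ell_k-\varrho_k)}$, so
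\eqref{artin} gives
\[
\prod_k\gamma(s+\hf,D_{|\ell_k|,-|\ell_k|}\otimes\omega,\psi)
=c_\pi(-1)\,i^{\,n+n(n\pm1)}\prod_k\beta_{\ell_k}(s)
=c_\pi(-1)\,\varepsilon^{\mp1}\prod_k\beta_{\ell_k}(s),
\]
with the upper signs in the symplectic case. The two computations agree.
\end{proof}

\subsection{The normalization factor}
The method here, Gaussian integration, is standard; compare \cite{RS75,Ike17}.

\begin{prop}\label{indep}
The quotient $c(\chi,A,\psi)/R(\chi,A,\psi)$ does not depend on $A\in\g^\times$.
\end{prop}

\begin{proof}
Translating sections by $p=\diag(a,d)\in P$ gives
$c(\chi,a^{-1}Ad,\psi)=\chi(\Delta(p))^2c(\chi,A,\psi)$, and $R$ obeys the same rule. This settles the
linear case. So let $h\ne0$. We may take $D$ to be a quaternion algebra.

We have $wu(X^{-1})=p\,\bar u(X)$, where $p\in P$ has diagonal $(-X,X^{-1})$. Hence
$Mf(1)=\int\chi_{-\rho}(NX)f(\bar u(X))\,dX$ for $\re\chi\gg0$. Let $f$ be the extension by zero of
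$f(\bar u(X))=\widehat\varphi(-X)$, with $\varphi\in C_c^\infty(\g^\times)$. For $\re\chi\ll0$, Fourier
inversion gives $Mf(1)=\int l_A(Mf)\,dA$. By continuation,
\begin{equation}\label{FT}
\int_\g\chi_{-\rho}(NX)\widehat\varphi(X)\,dX=\int_\g c(\chi,A,\psi)\varphi(A)\,dA
\end{equation}
in the half plane where the left side converges. In particular
$c(\chi,tA,\psi)=\chi(t)^{-2n}c(\chi,A,\psi)$ for $t\in F^\times$.

Replace $X$ by $HX$ and $A$ by $AH^{-1}$. This changes $c$ and $R$ by constants, since $N(H)$ is a
square in the symplectic case. Now $X$ and $A$ are $(-\epsilon)$-hermitian matrices of size $n$, and we
write $c_n,R_n$. By the first paragraph we may take $A$ diagonal. It then suffices to show that
$c_n/R_n$ does not depend on one diagonal entry.

We use Weil's formula \cite{Wei64} for a non-degenerate quadratic form $q$ with dual form $q^\vee$:
\[
\int\widehat\varphi(B)\psi(q(B))\,dB=\gamma(q)|\det q|^{-1/2}\int\varphi(C)\psi(-q^\vee(C))\,dC .
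\]
The index $\gamma(q)$ of any multiple of the norm form of a quaternion algebra $(a,b)$ is $(a,b)_F$.
The index of $y$ times the norm form of $F[\sqrt\disc]$ is $\chi_\disc(y)\varepsilon_\disc$, where
$\varepsilon_\disc=\epsilon(\hf,\chi_\disc,\psi)$. Moreover
$\varepsilon_{\disc\disc'}=(\disc,\disc')_F\,\varepsilon_\disc\varepsilon_{\disc'}$. See \cite{Wei64}
and \cite[\S1]{JL70}.

\emph{Reduction to $n=1$.} With $B^*$ denoting the conjugate transpose, write
\[
X=\mat xB{-\epsilon B^*}Y,\qquad A=\mat aC{-\epsilon C^*}{A'},\qquad
N(X)=N(x)N(Y+\epsilon B^*x^{-1}B).
\]
In \eqref{FT} take $\re\chi\gg0$, and let $\varphi$ be a product of functions of $a$, $C$ and $A'$,
supported near an invertible diagonal matrix. The integral over $Y$ replaces the second norm factor by
$c_{n-1}(\chi_{-1},A')\psi(q(B))$, where $q(B)=-\epsilon\Tr(A'B^*x^{-1}B)$. Apply Weil's formula to the
integral over $B$. Here $-q^\vee(C)=\epsilon\Tr(xCA'^{-1}C^*)$. Up to factors independent of $x$,
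\[
|\det q|^{-1/2}=|Nx|^{n-1},\qquad\gamma(q)=\eta(Nx),
\]
where $\eta=\chi_{\disc(A')}$ in the symplectic case and $\eta=1$ in the orthogonal case.

To check the index, diagonalize $A'$. Then $q$ is a sum of multiples of forms $b\mapsto\Tr(a'b^*xb)$ on
$D$. In the orthogonal case $a',x\in F$, and these are multiples of the norm form. In the symplectic
case $a'$ and $x$ are pure quaternions. For almost all $x$ the element $e=a'x-xa'$ is invertible, and it
anticommutes with both. The orthogonal decomposition $D=F[e]\oplus F[e]a'$ shows that the form is a
multiple of $\langle1,-a'^2\rangle\otimes\langle1,a'^2e^2x^2\rangle$. Its index is
$(a'^2,e^2)_F(a'^2,x^2)_F$, and the first symbol is the invariant of $D$.

Finally, the integral over $x$ is \eqref{FT} for $n=1$ and the character $\chi\eta$. At $C=0$ we find
that $c_n(\chi,\diag(a,A'))/c_1(\chi\eta,a)$ does not depend on $a$. The same is true of
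$R_n(\chi,\diag(a,A'))/R_1(\chi\eta,a)$, by the formula for $\varepsilon_{\disc\disc'}$.

\emph{The case $n=1$.} In the orthogonal case $a\in F^\times$, and homogeneity suffices. In the
symplectic case $a$ is a pure quaternion; put $\disc=a^2$. We write $\doteq$ for equality up to a factor
independent of $a$. Tate's proof of his functional equation shows that
\begin{equation}\label{tate}
\int\widehat g(y)\mu(y)\,d^\times y=\gamma(1,\mu^{-1},\psi)\int g(u)\mu(u)^{-1}\,du
\end{equation}
for $g\in L^1(F)$ and $0<\re\mu<1$, whenever both sides converge absolutely.

Write $X=ta+z$ with $z\perp a$, so that $dX\doteq|\disc|^{1/2}\,dt\,dz$ with $dz$ self-dual. Let
$\varphi(A)\,dA$ be $\varphi_1(t)\varphi_2(z)\,dt\,dz$. Here $\varphi_1$ is fixed and supported near
$1$, with $\int\varphi_1\chi^{-2}\ne0$, and $\varphi_2\geq0$ is supported near $0$, with integral $1$.
Put
\[
I_1(y)=\int\widehat\varphi_1(2\disc t)\psi(-\disc yt^2)\,dt,\qquad
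I_2(y)=\int\widehat\varphi_2(z)\psi(yN(z))\,dz .
\]
Then $I_1$ is $O(|y|^{-1/2})$. It vanishes to infinite order at $y=0$, because $\varphi_1$ vanishes near
$0$. Apply \eqref{tate} to the push-forward of $\widehat\varphi$ under $N$, for
$\hf<\re\chi<\frac32$. By \eqref{FT},
\[
\int c_1\varphi\doteq|\disc|^{1/2}\int\chi^{-1}_{3/2}(y)I_1(y)I_2(y)\,d^\times y ,
\]
and this identity continues to $\re\chi>0$.

Write $a^\perp=eF[a]$. The norm on $a^\perp$ is $-e^2$ times that of $F[a]$, and $\chi_\disc(e^2)$ is the
invariant of $D$. So Weil's formula gives
\[
I_2(y)\doteq\varepsilon_\disc^{-1}\chi_\disc(y)|y|^{-1}\int\varphi_2(z)\psi(-N(z)/y)\,dz .
\]
Let $\varphi_2$ tend to the Dirac measure, using dominated convergence. Then apply \eqref{tate} again,
for $0<\re\chi<\hf$. Since $\chi_\disc(-\disc)=1$, we obtain
\begin{align*}
c_1(\chi,a)&\doteq|\disc|^{1/2}\varepsilon_\disc^{-1}\int\chi_{1/2}^{-1}(y)\chi_\disc(y)I_1(y)\,
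d^\times y\\
&=\varepsilon_\disc^{-1}\gamma(\hf,\chi\chi_\disc,\psi)\int\widehat\varphi_1(2\disc t)
\chi(-\disc t^2)\,d^\times t\\
&\doteq\varepsilon_\disc^{-1}\gamma(\hf,\chi\chi_\disc,\psi)\chi(-\disc)^{-1}=R_1(\chi,a).\qedhere
\end{align*}
\end{proof}

The proof of Theorem \ref{main} is now complete.

\end{document}
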